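\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Monopolistic Data Hoarding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist stores costly Gaussian data from any number of sources and can
sell any signal derived from it. Each user privately knows which linear
combination of the parameters he wants to predict. Under a regularity condition
on this multidimensional type, the optimal mechanism is essentially unique and
uses no noise: it is a price list for exact linear statistics. I give a
necessary and sufficient condition that identifies the list. Screening makes
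the marginal revenue from a new source infinite, although its marginal social
value is finite. An active monopolist therefore keeps some data from every
source, whatever the cost. Its database can exceed the efficient one by an
unbounded factor.
\end{abstract}

\section{Introduction}

Owners of large databases often keep their records to themselves. What they
sell are numbers computed from the records, such as an index, a score or a
forecast. Meanwhile, they pay to keep the records in storage. Which numbers
will a monopolist sell, and at what prices? Which records will it keep? Are
they the ones that society would keep?

Eliaz and Spiegler (2025) introduced the joint problem of storing and pricing
statistical data. In their model there are two sources, old and current. There
are two user types, and the only products are subsamples. Their monopolist
keeps too much old data and too little current data, and numerical examples
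show that it may keep too much in total.

This paper allows any number of correlated sources, a continuum of users who
between them want to predict every linear combination of the parameters, and
every product that can be generated from the database. The result is a
screening problem in arbitrary dimension, with no single-crossing property and
with values that are nonlinear in the type. I study it under one regularity
condition on the type distribution. Every centered Gaussian distribution
satisfies it, as do many others.

The first two results characterize the optimal menu. The monopolist never
blurs what it sells. Every customer receives the exact value of one linear
statistic of the database, and screening works by steering him to a statistic
that differs from the one he wants. The optimal price list is unique, and a
first-order condition is both necessary and sufficient for it. When the list is
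differentiable, optimal revenue is the value of a classical transportation
problem. I prove differentiability for every Gaussian population when there are
two sources, and for all nearly isotropic Gaussian populations in any dimension.

The third result concerns storage. Unless it shuts down, the monopolist
\textit{never dumps a source entirely}. A quantity $\varepsilon$ of a new kind of
data adds social value of order $\varepsilon$. It adds revenue of order at least
$\varepsilon\log(1/\varepsilon)$, because it opens a new direction in which
statistics can be differentiated. No finite storage cost outweighs this motive.

Finally, I determine the direction and possible size of the storage distortion
when topics are independent and demand is Gaussian. The monopolist keeps too
little of the most popular topic, and the topics it over-stores are the least
popular ones. It can spend a fixed fraction of first-best surplus on data that
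a planner would delete, while the planner's whole storage bill is arbitrarily
small.

\section{The Model}

There are $d\geq2$ \textit{sources} and a parameter vector
$\omega\sim N(0,\Sigma)$, where $\Sigma$ is positive definite. An observation
from source $j$ equals $\omega_j$ plus independent standard normal noise, and
costs $c_j>0$ to store. A \textit{database} is a vector $n\in\R^d_+$ of sample
sizes, which are treated as real numbers.

There is a unit mass of \textit{users}. A user of type $\beta\in\R^d$ predicts
$\beta\cdot\omega$, and loses his squared error plus any fee that he pays. The
direction of $\beta$ describes his question and its length describes his stake.
A target that is jointly Gaussian with $\omega$ can be replaced by its
regression on $\omega$. Thus, the nowcasters and forecasters of Eliaz and
Spiegler are two particular points in $\R^2$.

Types are private information and have a density $f$. Since $\beta$ and $-\beta$
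value information identically, I take $f$ to be even. Let
$S=E[\beta\beta^\top]$, and define
\begin{equation}
m(\beta)=-\tfrac12\left[(d+2)f(\beta)+\beta\cdot\nabla f(\beta)\right],
\qquad d\mu=m(\beta)\,d\beta. \label{m}
\end{equation}
The following assumption is maintained throughout.\medskip

\noindent\textbf{Regularity.} \textit{The density $f$ is positive and
continuously differentiable, with $\int(1+|\beta|^2)(f+|m|)<\infty$. There is a
compact convex set $K$ such that $m<0$ in the interior of $K$ and $m>0$ outside
$K$.}\medskip

Note that $K=-K$, and that $K$ contains a neighborhood of the origin. For
$\beta\sim N(0,S)$, it is the ellipsoid $\beta^\top S^{-1}\beta\leq d+2$. Other
regular examples are the multivariate Student densities with finite variance,
and $f\propto\exp(-\|\beta\|^r)$ for any smooth norm and any $r>1$.

A monopolist chooses a database and a \textit{menu} of products with fees. A
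\textit{product} is any signal generated from the database, possibly nonlinear
or random. Each user selects one product, or nothing, before the data is
revealed. Fees can be taken to be non-negative. A \textit{second-best} database
maximizes the revenue from an optimal menu minus the storage cost $c\cdot n$. A
\textit{first-best} database maximizes users' total value of full access minus
$c\cdot n$.

\section{Preliminary Analysis: Values and Rents}

Let $D_n=\operatorname{diag}(n)$. The covariance matrix of the posterior mean
of $\omega$, given the whole database, is
\[
C(n)=\Sigma-(\Sigma^{-1}+D_n)^{-1}.
\]
Write $M\preceq C$ when $C-M$ is positive semidefinite.

\begin{remark}\label{values}
Type $\beta$ values a product at $\beta^\top M\beta$, where $M$ is the
covariance matrix of the posterior mean that the product induces. The matrices
that can be obtained from database $n$ are exactly those with
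$0\preceq M\preceq C(n)$.
\end{remark}

A menu is therefore a set of pairs $(M,t)$, where $t\geq0$ is the fee. It
contains $(0,0)$ and can be taken to be closed. It induces the \textit{rent
function} $u(\beta)=\max_{(M,t)}[\beta^\top M\beta-t]$. Let $\U(C)$ be the set
of rent functions of menus whose products satisfy $0\preceq M\preceq C$.

\begin{remark}\label{rents}
(i) The choice $(M,t)$ of almost every type satisfies $\nabla u=2M\beta$ and
$t=\frac12\beta\cdot\nabla u-u$. Revenue equals $\int u\,d\mu$. Also,
$\mu(\R^d)=-1$, and every quadratic form has $\mu$-integral zero.\newline
(ii) The maximal revenue $R(C)=\max_{u\in\U(C)}\int u\,d\mu$ is attained. It is
concave and homogeneous of degree one in $C$. A second-best database
exists.\newline
(iii) Every optimal rent function vanishes on a neighborhood of the origin.
\end{remark}

Both remarks are proved in Appendix II. Part $(i)$ explains the regularity
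condition. Once incentive effects are counted, rents are costly to the
monopolist inside $K$ and profitable outside it. Regularity says that the types
whose rents are costly form a bounded convex set.

When every $n_j$ is positive, $C=C(n)$ is invertible and the following
normalization is convenient:
\[
\theta=C^{1/2}\beta,\qquad
\xi=C^{-1/2}E[\omega\mid\text{data}]\sim N(0,I),\qquad
Q=C^{-1/2}MC^{-1/2}.
\]
Type $\theta$ wants to know $\theta\cdot\xi$. He values a product at
$\theta^\top Q\theta$, where $0\preceq Q\preceq I$. Regularity is preserved by
this change of variables, and I keep the symbols $m$, $\mu$ and $K$.

Let $\Sph$ be the unit sphere in $\R^d$. The \textit{exact statistic}
$a\in\Sph$ is the product that reveals $a\cdot\xi$, so that $Q=aa^\top$. A
\textit{price list} is a positive, even, Lipschitz function $P$ on $\Sph$. It
offers each exact statistic $a$ at the fee $P(a)$, and induces the rent function
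\[
u_P(\theta)=\max\Big\{0,\ \max_{a\in\Sph}\big[(a\cdot\theta)^2-P(a)\big]\Big\}.
\]
Type $\theta$ is \textit{served} if $u_P(\theta)>0$. Because
$\nabla u_P=2(a\cdot\theta)a$, almost every served type has a unique optimal
statistic $a=a(\theta)$ with $a\cdot\theta>0$. His type can be written as
\begin{equation}
\theta=\sqrt{s}\,a+\frac{y}{\sqrt{s}},\qquad s=(a\cdot\theta)^2,\quad y\perp a.
\label{coords}
\end{equation}
Here $s$ is the value he obtains. The vector $y=y(\theta)$ is his
\textit{mismatch}, and it is zero exactly when he gets the statistic he wants.
His first-order condition gives $y=\frac12\nabla P(a)$ wherever $P$ is
differentiable. In general, $2|y|$ is at most the Lipschitz constant of $P$.

\section{Main Results}

The first-best is simple. All users get full access, and the database
maximizes $\operatorname{tr}(SC(n))-c\cdot n$. The marginal social value of
source $j$ is $\ell^\top S\ell$, where $\ell$ is the $j$-th column of
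$(\Sigma^{-1}+D_n)^{-1}$. In terms of operator norms, this never exceeds
$\|S\|\|\Sigma\|^2$. The planner therefore dumps every source whose cost is
above this bound.

For the second-best, I begin with the optimal menu for a database in which
every $n_j$ is positive. Proposition \ref{hoard} will show that no other case
is relevant.

\begin{proposition}\label{exact}
Suppose $n_j>0$ for all $j$. The optimal rent function is unique, and it is
induced by a price list $P$. In every optimal menu, almost every type either
pays nothing and learns nothing of value, or pays $P(a(\theta))$ and makes the
prediction $(a(\theta)\cdot\theta)(a(\theta)\cdot\xi)$ with probability one.
\end{proposition}

Thus, adding noise, coarsening the data and nonlinear processing are all
useless to the monopolist. For intuition, consider a type outside $K$ who
receives a noisy product. Since $K$ is convex, there is a direction that he
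cares about more than any type in $K$ does. The monopolist can replace the noise
with information about that direction. It can then price the new product so
that he gains and nobody in $K$ does. By Remark \ref{rents}, this raises revenue.

The next result identifies the optimal list. Call a price list
\textit{balanced} if
\begin{equation}
\mu\{\theta\text{ served}:a(\theta)\in B\}=0
\quad\text{for every Borel set }B\subseteq\Sph. \label{balance}
\end{equation}
This says that a marginal change in the prices of any set of statistics leaves
revenue unchanged. Let $\mu^+$ and $\mu^-$ be the positive and negative parts of
$\mu$, and let $\delta_0$ be a unit mass at the origin.

\begin{proposition}\label{char}
Suppose $n_j>0$ for all $j$.\newline
(i) A price list $P$ is optimal among all menus if and only if
\begin{equation}
\int_{u_P>0}\varphi(a(\theta),y(\theta))\,d\mu\leq0 \label{convex}
\end{equation}
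for every continuous $\varphi:\Sph\times\R^d\to\R$ that is convex in its second
argument. Exactly one price list has this property.\newline
(ii) A differentiable price list is optimal if and only if it is balanced. In
that case, optimal revenue equals
\begin{equation}
\frac12\min_{\pi}\int|\theta-\theta'|\,|\theta+\theta'|\,d\pi(\theta,\theta'),
\label{monge}
\end{equation}
where $\pi$ ranges over the measures with marginals $\mu^++\delta_0$ and $\mu^-$.
\end{proposition}

Condition (\ref{convex}) compares only users who buy the same statistic. Test
functions that do not depend on $y$ give balance. The others matter only at
kinks of $P$, where users with different mismatches are bunched. They say that
splitting a bunch among nearby statistics is unprofitable. The content of the
proposition is that these local checks rule out \textit{every} competing menu.

I now turn to the choice of database. Let $e_j$ be the $j$-th unit vector.

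\begin{proposition}\label{hoard}
Suppose $n\neq0$ and $n_j=0$. There is $\kappa>0$ such that, for all small
$\varepsilon>0$,
\[
R(C(n+\varepsilon e_j))-R(C(n))\geq\kappa\,\varepsilon\log(1/\varepsilon).
\]
Consequently, whatever the storage costs, every nonzero second-best database
contains a positive amount of data from every source.
\end{proposition}

The monopolist is active as soon as one source is cheap enough. It then keeps
data from all the others as well, including those that the planner would
delete.

The reason lies with the users who are almost indifferent about participating.
Suppose that the monopolist rotates a statistic toward the new source and
adjusts its price. A user with rent $u$ loses in proportion to $u$ times the
squared angle. If he cares enough about the new source, he gains in proportion
to $\sqrt{\varepsilon}$ times the angle. The best rotation is therefore worth
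about $\varepsilon/u$ to him. The monopolist can confine these gains to types
outside $K$, where they raise revenue. The sum of $1/u$ over users near the
participation margin diverges logarithmically.\bigskip

\noindent\textit{Comment on the scope of the results}

\noindent Eliaz and Spiegler find that old data may be dumped entirely. There is
no conflict with Proposition \ref{hoard}, which uses both a full-support
population and the freedom to combine sources into one statistic. As in their
paper, each user can buy only one plan. Note also that Proposition \ref{hoard}
allows the hoarded amounts to be small. The next section shows that their total
can be large.

\section{Gaussian Populations of Data Users}

Assume now that $\beta\sim N(0,S)$. When every $n_j$ is positive,
$\theta\sim N(0,\Omega)$ with $\Omega=C^{1/2}SC^{1/2}$. An \textit{access menu}
offers only subsamples $q\leq n$, as in Eliaz and Spiegler. Let $p_d$ be the
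monopoly price against a $\chi^2_d$ distribution of values.

\begin{proposition}\label{gauss}
Suppose $n_j>0$ for all $j$.\newline
(i) If $\Omega$ is a multiple of $I$, a flat fee for full access is optimal.
Otherwise, no access menu is optimal.\newline
(ii) If $d=2$, the optimal price list is differentiable for every
$\Omega$.\newline
(iii) For every $d$, the optimal price list is differentiable when $\Omega$ is
close to $I$. There is $\kappa_d\in(0,1)$, given by (\ref{kappa}), such that if
$\Omega=I+\varepsilon T$ and $\operatorname{tr}T=0$, then
\[
P(a)=p_d\left(1+\varepsilon\kappa_d\,a^\top Ta\right)+O(\varepsilon^2).
\]
\end{proposition}

In cases $(ii)$ and $(iii)$, the optimum is the unique differentiable solution
of the balance equation, and revenue is given by (\ref{monge}). With two
sources, this formula has a simple reading. If types are viewed as complex
numbers, the transport cost is $|\theta^2-\theta'^2|$. After squaring the types,
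the monopolist's problem is dual to Monge's problem of moving mass in the plane
at minimal total distance.

Part $(iii)$ shows the direction of the distortion. Statistics that are in high
demand cost more. Since $y=\frac12\nabla P(a)$, each user buys a statistic that
is tilted away from his own question, toward cheaper and less popular ones.

To compare databases, suppose that topics are independent and equally costly:
$\Sigma=I$, $c_j=c$, and $S$ is diagonal with entries $S_1\geq\dots\geq S_d$.
Thus, $S_j$ is the popularity of topic $j$. The first-best is
$n_j^*=\max\{0,\sqrt{S_j/c}-1\}$. Let $n'$ be a second-best database.

\begin{proposition}\label{storage}
(i) If $n'\neq0$, then $(1+n_j')^2/S_j$ is non-decreasing in $j$. Moreover,
$n_1'<n_1^*$, and if $n_j'>n_j^*$, then $n_k'>n_k^*$ for all $k>j$.\newline
(ii) There is an absolute constant $\kappa_0>0$ with the following property.
Let $S_1=1$ and $S_2=\dots=S_d=c$. If $c$ is small enough and $d$ is large
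enough given $c$, then the monopolist spends at least $\kappa_0$ on sources
$2,\dots,d$, all of which the planner dumps. Hence,
\[
\frac{\sum_jn_j'}{\sum_jn_j^*}\geq\frac{\kappa_0}{\sqrt c}.
\]
\end{proposition}

The planner equalizes $(1+n_j)^2/S_j$ across the topics that it keeps. By part
$(i)$, the monopolist departs from this rule monotonically, in favor of
unpopular topics. In part $(ii)$, first-best surplus is below one. Cheap storage
makes the planner's bill vanish, but the monopolist goes on spending a fixed
share of that surplus on a long tail of data that helps it discriminate.

\section{Related Literature}

The storage problem and its welfare benchmark come from Eliaz and Spiegler
(2025). That a monopolist can over-provide a quality shared by all its customers
goes back to Spence (1975). To my knowledge, the infinite marginal revenue in
Proposition \ref{hoard} and the unbounded distortion in Proposition
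\ref{storage} are new.

The closest work on the menu takes the data as given. Segura-Rodriguez (2019)
studies a buyer who privately knows his stake and which of a list of
characteristics he wants to forecast. He shows that linear statistics with
independent noise suffice, and finds optimal menus with a continuum of
noiseless, distorted statistics. The idea of screening through the direction of
a statistic appears there. Li, Ravi, Singh, Yi and Zhang (2025) study the
Gaussian pricing problem of Section 3 with finitely many types. They reduce it
to a semidefinite program, show that noisy scalar signals suffice, and show that
noise can be avoided when the dimension is high enough relative to the number of
types. I use their reduction to scalar signals. Here, types fill the whole
space, so there is no unused direction that could stand in for noise.
Propositions \ref{exact} and \ref{char} show that exact statistics are
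nevertheless necessary, and they characterize the prices.

Admati and Pfleiderer (1986) show that noise is useful when buyers interact in a
market. Bergemann, Bonatti and Smolin (2018) and Bergemann, Cai, Velegkas and
Zhao (2022) screen buyers by their prior beliefs. Yang (2026) and Kuwahara,
Shimizu and Yago (2026) give conditions under which selling full information is
optimal with finitely many states. The latter's conditions are necessary and
sufficient. Proposition \ref{char} also identifies the optimum when a flat fee
fails, which is the typical case by Proposition \ref{gauss}.

Several tools come from multiproduct monopoly with linear values. The revenue
formula adapts McAfee and McMillan (1988), and the exclusion argument follows
Armstrong (1996). Proposition \ref{exact} is in the spirit of Pavlov (2011), who
extends Riley and Zeckhauser (1983) by showing that allocations can be taken on
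the boundary of the feasible set. A boundary property would not suffice here,
since every noisy scalar signal already lies on the boundary of
$\{0\preceq Q\preceq I\}$. Condition (\ref{convex}) is related to the sweeping
conditions of Rochet and Chon\'e (1998). The link between revenue and transport
is developed by Daskalakis, Deckelbaum and Tzamos (2017). In (\ref{monge}), the
marginals are given directly by the primitives, with no ironing.

\section{Conclusion}

A monopolist that can process its data screens users by selling exact answers
to questions they did not quite ask. Each additional source enlarges the set of
such answers, so the monopolist keeps data that society would discard. Some
questions remain open. I have no closed form for the price list in general, and
I have not shown that it is differentiable for all Gaussian populations when
$d\geq3$. It would also be useful to know whether hoarding survives competition
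among sellers, or users' ability to combine several purchases.

\section*{Appendix I: Proofs}

I begin with three facts and two lemmas, all in normalized coordinates. Fix
$a\in\Sph$. For $s>0$ and $y\perp a$, let $\theta(s,y)$ be the type in
(\ref{coords}).\medskip

\noindent\textbf{Fact 1.} For $Q\succeq0$, the value
$\theta^\top Q\theta=s\,a^\top Qa+2a^\top Qy+y^\top Qy/s$ is convex in $(s,y)$.
Hence, every rent function is convex in $(s,y)$. The set
$\{(s,y):\theta(s,y)\in K\}$ is also convex, because $K$ is an intersection of
sets of the form $\{(e\cdot\theta)^2\leq1\}$.\medskip

\noindent\textbf{Fact 2.} Let $\V$ be the set of functions $v$ such that
$v(0)=0$ and
\begin{align}
v(\theta')-v(\theta)&\leq\max_{0\preceq Q\preceq I}
\left(\theta'^\top Q\theta'-\theta^\top Q\theta\right)\nonumber\\
&=\tfrac12\left(|\theta'|^2-|\theta|^2+|\theta'-\theta|\,|\theta'+\theta|\right)
\label{lip}
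\end{align}
for all $\theta,\theta'$. The last expression is the largest eigenvalue of
$\theta'\theta'^\top-\theta\theta^\top$, which has at most one positive
eigenvalue. Clearly, $\U(I)\subseteq\V$. Every $v\in\V$ is even and continuous,
with $0\leq v\leq|\theta|^2$. If $\theta=\theta(s,y)$ and
$\theta'=\theta(s',y)$ with $s'>s$, then
\[
\theta'\theta'^\top-\theta\theta^\top=(s'-s)aa^\top-(1/s-1/s')yy^\top.
\]
Therefore, $v(\theta(s,y))-s$ is non-increasing in $s$. In particular, if
statistic $a$ is optimal for $\theta(s,y)$, it is optimal for
$\theta(s',y)$.\medskip

\noindent\textbf{Fact 3.} Under any price list, every nonempty open subset of
$\Sph$ is chosen by a positive measure of types outside $K$. Indeed, all large
types are served, and $(a(\theta)\cdot\theta)^2\geq|\theta|^2-\max P$. Hence,
$a(\theta)-\theta/|\theta|\to0$ as $|\theta|\to\infty$.\medskip

For $u\in\U(I)$, define
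\begin{gather*}
P_u(a)=\max_{w\in K}\big[(a\cdot w)^2-u(w)\big],\\
\hat u(\theta)=\max\Big\{0,\ \max_{a\in\Sph}\big[(a\cdot\theta)^2-P_u(a)\big]\Big\}.
\end{gather*}
The function $P_u$ is non-negative, even and Lipschitz, and $\hat u\in\U(I)$.

\begin{lemma}\label{improve}
$\hat u\leq u$ on $K$, and $\hat u\geq u$ outside $K$.
\end{lemma}

\noindent\textit{Proof.} The first claim follows from the definition of $P_u$.
Let $\theta\notin K$, and let $(Q,t)$ be an optimal choice for $\theta$ in a
menu that induces $u$. Take any vector $e$ such that
\begin{equation}
|e\cdot w|\leq1<e\cdot\theta\quad\text{for all }w\in K. \label{sep}
\end{equation}
For $\nu\geq0$, put
\[
Q_\nu=Q+\nu ee^\top,\qquad
a_\nu=\frac{Q_\nu\theta}{\sqrt{\theta^\top Q_\nu\theta}},
\]
with $a_0=0$ if $Q\theta=0$. Then $a_\nu$ is continuous in $\nu$. Also,
$|a_0|\leq1$ because $Q^2\preceq Q$, and $|a_\nu|\to\infty$ as $\nu\to\infty$.
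Thus, $|a_\nu|=1$ for some $\nu\geq0$.

By the Cauchy--Schwarz inequality, $(a_\nu\cdot w)^2\leq w^\top Q_\nu w$, with
equality at $w=\theta$. Since $u(w)\geq w^\top Qw-t$, it follows that
$(a_\nu\cdot w)^2-u(w)\leq t+\nu$ on $K$. Consequently,
\begin{equation}
|a_\nu|=1\quad\Longrightarrow\quad
\hat u(\theta)\geq u(\theta)+\nu\left[(e\cdot\theta)^2-1\right]. \label{gain}
\end{equation}
This proves the second claim. $\blacksquare$

\begin{lemma}\label{rays}
Suppose $u=\hat u$. (a) $u>0$ outside $K$. (b) If $\theta(s,y)\notin K$ and
statistic $a$ is optimal for this type at the prices $P_u$, then
$\theta(s',y)\notin K$ for all $s'>s$.
\end{lemma}

\noindent\textit{Proof.} By (\ref{gain}), $|a_\nu|=1$ is now impossible for
$\nu>0$. If $\theta\notin K$ and $u(\theta)=0$, we can take $Q=0$. Then
$|a_\nu|=1$ at some $\nu>0$, a contradiction. This proves $(a)$.

For $(b)$, take $Q=aa^\top$. Since
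$\partial_s\theta=(2(a\cdot\theta)a-\theta)/(2s)$, differentiation gives
\[
\frac{d|a_\nu|^2}{d\nu}\bigg|_{\nu=0}=2(e\cdot\theta)(e\cdot\partial_s\theta).
\]
If this were negative, $|a_\nu|$ would return to one at some $\nu>0$. Hence,
$e\cdot\partial_s\theta\geq0$ for every $e$ that satisfies (\ref{sep}). One
such $e$ is a positive multiple of the gradient of
$\operatorname{dist}(\cdot,K)$ at $\theta$. By Fact 2, the same argument applies
at every later point of the curve that lies outside $K$. The distance to $K$
therefore has a non-negative derivative wherever it is positive, and it cannot
fall to zero. $\blacksquare$\bigskip

\noindent{\large Proposition \textbf{\ref{exact}}}\medskip

\noindent Let $u$ be optimal. By Lemma \ref{improve}, $(\hat u-u)m\geq0$
everywhere. Since $m\neq0$ almost everywhere, optimality and continuity force
$u=\hat u$. By Remark \ref{rents}$(iii)$, $u$ vanishes on a ball of some radius
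$r>0$ that is centered at the origin and contained in $K$. Hence, $P_u\geq r^2$,
and $P_u$ is a price list that induces $u$.

Under a price list, $\nabla u$ is almost everywhere either $0$ or
$2(a\cdot\theta)a$ with $|a|=1$. In both cases, $|\nabla u-\theta|=|\theta|$.
If $u_1$ and $u_2$ are optimal, so is their average. Then $\nabla u_1$,
$\nabla u_2$ and their midpoint lie on one sphere. Thus,
$\nabla u_1=\nabla u_2$ almost everywhere, and $u_1=u_2$ because both vanish at
the origin.

Now take any optimal menu. By Remark \ref{rents}$(i)$, the rent function
determines $Q\theta$ and the fee of almost every type. For an unserved type, both
are zero. A served type pays $P(a)$ and has $Q\theta=(a\cdot\theta)a$. His
prediction $Y$ has mean zero, with $\operatorname{Cov}(\xi,Y)=Q\theta$ and
$\operatorname{Var}Y=\theta^\top Q\theta=s$. Therefore,
\[
E\left[Y-(a\cdot\theta)(a\cdot\xi)\right]^2=s-2s+s=0.\qquad\blacksquare
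\]

\noindent{\large Proposition \textbf{\ref{char}}}\medskip

\noindent Write $u=u_P$.\medskip

\noindent\textit{Step 1: Necessity of (\ref{convex}).} Since $\mu$ is even, we
may assume that $\varphi(-a,-y)=\varphi(a,y)$. Mismatches lie in a bounded set.
On that set, $\varphi$ is a uniform limit of functions
\[
\max_{1\leq i\leq k}\left[g_i(a)+h_i(a)\cdot y\right]
\]
with $g_i$ and $h_i$ continuous. To see this, smooth $\varphi$ in $y$ by
convolution and take tangent planes at the points of a fine grid. Adding the
mirror image of each term preserves the symmetry. Since $y\perp a$, we can
project $h_i(a)$ so that $h_i(a)\perp a$. It suffices to treat $\varphi$ of this
form.

For small $\varepsilon>0$, consider the menu that offers, for each $a$ and $i$,
the exact statistic in direction $a+\frac\varepsilon2h_i(a)$ at the fee
$P(a)-\varepsilon g_i(a)$. This option gives type $\theta$ the payoff
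\[
(a\cdot\theta)^2-P(a)
+\varepsilon\left[g_i(a)+(a\cdot\theta)(h_i(a)\cdot\theta)\right]
+O\left(\varepsilon^2|\theta|^2\right),
\]
uniformly in $a$ and $i$. For almost every served type, the only maximizers at
$\varepsilon=0$ are $\pm a(\theta)$. His rent therefore changes by
$\varepsilon\varphi(a(\theta),y(\theta))+o(\varepsilon)$. Types in the interior
of the convex set $\{u=0\}$ strictly prefer not to buy, so their rent stays at
zero for small $\varepsilon$. All changes are $O(\varepsilon(1+|\theta|^2))$. By
dominated convergence, the right derivative of revenue is the integral in
(\ref{convex}). It must be non-positive at an optimum.

Taking $\varphi=\pm g(a)$ shows that (\ref{convex}) implies balance.\medskip

\noindent\textit{Step 2: Balance implies $P=P_u$.} We always have $P_u\leq P$,
with equality at any statistic that is chosen by a type in $K$. By Fact 3 and
balance, every nonempty open subset of $\Sph$ contains such a statistic. By
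continuity, $P=P_u$. Hence, $u=\hat u$ and Lemma \ref{rays} applies. Together
with Step 1 and Proposition \ref{exact}, this also shows that the optimal price
list is unique.\medskip

\noindent\textit{Step 3: A bound on competitors.} Suppose that $P$ is balanced,
and let $v\in\V$. Put $y_a(w)=(a\cdot w)w-(a\cdot w)^2a$. For $L>0$, define the
continuous function
\[
\varphi_L(a,y)=P(a)+\min_{w\in K}
\left[v(w)-(a\cdot w)^2+L\,|y-y_a(w)|\right].
\]
It is non-decreasing in $L$ and bounded below. Evaluate it at
$(a(\theta),y(\theta))$ for a served type, whose rent is $u(\theta)=s-P(a)$.

If $\theta\in K$, the choice $w=\theta$ gives
$\varphi_L\leq v(\theta)-u(\theta)$.

Suppose $\theta\notin K$. By compactness, $\varphi_L$ converges as $L\to\infty$
to
\[
P(a)+\min\left\{v(w)-(a\cdot w)^2:\ w\in K,\ y_a(w)=y\right\},
\]
where the minimum of the empty set is $+\infty$. Take any such $w$. If
$a\cdot w\neq0$, then $\pm w=\theta(s_w,y)$ with $s_w=(a\cdot w)^2$. Lemma
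\ref{rays}$(b)$ gives $s_w<s$, and Fact 2 gives $v(w)-s_w\geq v(\theta)-s$. If
$a\cdot w=0$, then $y=0$ and $s=|\theta|^2$, so $v(w)\geq0\geq v(\theta)-s$.
Hence, $\lim_L\varphi_L\geq v(\theta)-u(\theta)$.

By Lemma \ref{rays}$(a)$, unserved types lie in $K$, so $(v-u)m=vm\leq0$ for
them. Combining the three cases yields
\begin{equation}
\int(v-u)\,d\mu\leq\int_{u>0}\varphi_L\,d\mu
+\int_{\R^d\setminus K}(v-u-\varphi_L)^+\,d\mu. \label{bound}
\end{equation}
The last term tends to zero by dominated convergence.\medskip

\noindent\textit{Step 4: Sufficiency.} Suppose that (\ref{convex}) holds and
$v\in\U(I)$. The points with $a\cdot w\neq0$ are dense in $K$, so
\[
\varphi_L(a,y)=P(a)+\inf_{\theta(s,y')\in K}
\left[v(\theta(s,y'))-s+L\,|y-y'|\right].
\]
By Fact 1, this is a partial minimization of a jointly convex function over a
convex set. It is therefore convex in $y$. Then (\ref{convex}) and
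(\ref{bound}) give $\int v\,d\mu\leq\int u\,d\mu$. This proves part $(i)$.

Now suppose that $P$ is differentiable and balanced. Then
$y(\theta)=\frac12\nabla P(a(\theta))$, so $\varphi_L$ is a bounded Borel
function of $a(\theta)$ alone. Its integral is zero by balance, for every
$v\in\V$. Thus, $u$ maximizes $\int v\,d\mu$ over all of $\V$, and in
particular $P$ is optimal.

By (\ref{lip}), $\V$ consists of the functions $v=\frac12(|\theta|^2+h)$, where
$h(0)=0$ and $h$ is $1$-Lipschitz with respect to
$|\theta-\theta'|\,|\theta+\theta'|$. This is the trace norm of
$\theta\theta^\top-\theta'\theta'^\top$, so it is a metric once $\theta$ is
identified with $-\theta$. Since $\int|\theta|^2d\mu=0$, optimal revenue equals
$\frac12\max_h\int h\,d(\mu+\delta_0)$. The Kantorovich--Rubinstein theorem
(Villani (2003), Theorem 1.14) states that, for two measures of equal mass with
finite first moments, the largest difference between the integrals of a
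$1$-Lipschitz function equals the minimal transport cost. This gives
(\ref{monge}). $\blacksquare$\bigskip

\noindent{\large Proposition \textbf{\ref{hoard}}}\medskip

\noindent This proof uses the original coordinates $\beta$. Let $C=C(n)$ and
$\ell=(\Sigma^{-1}+D_n)^{-1}e_j$. By the Sherman--Morrison formula,
\[
C(n+\varepsilon e_j)=C+\delta^2\ell\ell^\top,\qquad
\delta^2=\frac{\varepsilon}{1+\varepsilon\ell_j}.
\]
We have $C=\Sigma D_n(\Sigma^{-1}+D_n)^{-1}$ and $\ell=\Sigma(e_j-D_n\ell)$.
Since $n_j=0$, the vector $\ell$ is not in the range of $C$. Hence, there is $z$
with $Cz=0$ and $\ell\cdot z=1$.

Let $u$ be optimal for $C$, and let $\gamma=\max_{w\in K}|\ell\cdot w|>0$. Add
to the menu every product $b'b'^\top\preceq C+\delta^2\ell\ell^\top$, at the fee
$\max_{w\in K}[(b'\cdot w)^2-u(w)]$. The new rent function $\tilde u$ equals $u$
on $K$ and is at least $u$ elsewhere. Thus, $(\tilde u-u)m\geq0$ everywhere, and
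it suffices to bound the gain on a convenient set.\medskip

\noindent\textit{Step 1: The gain of one type.} Consider a type with
$\ell\cdot\beta\geq2\gamma$ who originally chose $(M,t)$. Suppose that his rent
$u=u(\beta)$ is positive and satisfies $\delta\gamma\sqrt t\leq u\leq t$. Let
$b=M\beta/\sqrt{\beta^\top M\beta}$, so that $bb^\top\preceq M$ and
$b\cdot\beta=\sqrt{t+u}$. Define
\[
b'=b\cos\alpha+\delta\ell\sin\alpha,\qquad
\tan\alpha=\delta\gamma\sqrt t/u,\qquad\alpha\in(0,\pi/4].
\]
By the Cauchy--Schwarz inequality,
$b'b'^\top\preceq bb^\top+\delta^2\ell\ell^\top$, so this product is on the new
menu.

To bound its fee, take $w\in K$ and put $r=|b\cdot w|$. Since
$u(w)\geq(r^2-t)^+$,
\[
(b'\cdot w)^2-u(w)\leq(r\cos\alpha+\delta\gamma\sin\alpha)^2-(r^2-t)^+.
\]
The right-hand side increases in $r$ up to $\sqrt t$. Beyond that point, its
derivative is $2\sin\alpha\,(\delta\gamma\cos\alpha-r\sin\alpha)$. This is
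non-positive, because $u\leq t$ implies $\tan\alpha\geq\delta\gamma/\sqrt t$.
The fee is therefore at most $(\sqrt t\cos\alpha+\delta\gamma\sin\alpha)^2$.
Hence,
\begin{align*}
\tilde u(\beta)&\geq(\sqrt{t+u}\cos\alpha+2\delta\gamma\sin\alpha)^2
-(\sqrt t\cos\alpha+\delta\gamma\sin\alpha)^2\\
&\geq u\cos^2\alpha+2\delta\gamma\sqrt t\,\sin\alpha\cos\alpha
=u+\frac{\delta^2\gamma^2t}{u}\cos^2\alpha.
\end{align*}
Since $\cos^2\alpha\geq\frac12$, we obtain
\begin{equation}
\tilde u-u\geq\frac{\delta^2\gamma^2}{2}\left(\frac tu-1\right). \label{point}
\end{equation}
This inequality holds trivially when $u>t$, so the restriction $u\leq t$ can be
dropped.\medskip

\noindent\textit{Step 2: Summing over types.} Write $\beta=x+\eta z$, where
$x\perp\ell$ and $\eta=\ell\cdot\beta$. Every original product has $Mz=0$, so
$u(\beta)=u(x)$. Use polar coordinates $x=r\hat x$ in the $(d-1)$-dimensional
space $\ell^\perp$. The function $u$ is non-decreasing in $r$. By Remark
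\ref{rents}, it vanishes for $r$ below some $r_0>0$, and almost everywhere
\[
\frac tu-1=\frac{r\,\partial_ru}{2u}-2.
\]
A flat fee earns positive revenue, so $u$ is not identically zero. Hence, there
are $r_1,u_1>0$ such that $u(r_1\hat x)\geq u_1$ on a nonempty open set of
directions $\hat x$.

Let $G=\{r\leq r_1,\ 2\gamma\leq\eta\leq3\gamma\}$. This compact set is disjoint
from $K$, so $m$ is bounded away from zero on it. Let
$L=\gamma\max_G\sqrt{\beta^\top C\beta}$. Since $t\leq\beta^\top C\beta$,
inequality (\ref{point}) holds on $G\cap\{u\geq L\delta\}$. In each of the
directions above, and for small $\delta$,
\[
\int_{\{r\leq r_1,\ u\geq L\delta\}}\frac{r\,\partial_ru}{u}\,r^{d-2}\,dr
\geq r_0^{d-1}\log\frac{u_1}{L\delta}.
\]
In all other directions, the integral is non-negative. Revenue therefore rises
by at least $k_1\delta^2\log(1/\delta)-k_2\delta^2$, for constants $k_1,k_2>0$.
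Since $\delta^2/\varepsilon\to1$, the stated bound follows. For small
$\varepsilon$, it exceeds the added cost $c_j\varepsilon$, so $n$ is not
second-best. $\blacksquare$\bigskip

\noindent{\large Proposition \textbf{\ref{gauss}}}\medskip

\noindent Let $A=\Omega^{-1}$ and $N=\theta^\top A\theta$. Then $m$ is a
positive multiple of $(N-d-2)e^{-N/2}$. Put $g(s)=s^{d/2-1}e^{-s/2}$. The
function
\[
p\mapsto\int_p^\infty(s-d-2)g(s)\,ds=2pg(p)-2\int_p^\infty g(s)\,ds
\]
is negative at zero, increasing on $(0,d+2)$ and positive from there on. Its
unique root is the monopoly price $p_d$, and $p_d<d+2$.\medskip

\noindent$(i)$ A flat fee $p$ induces the same rents as the list $P\equiv p$,
under which $a(\theta)=\theta/|\theta|$. In polar coordinates, balance reads
$p\,a^\top Aa=p_d$ for all $a\in\Sph$. By Proposition \ref{char}$(ii)$, a flat
fee is optimal if and only if $\Omega$ is a multiple of $I$.

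Suppose that an access menu is optimal. By Proposition \ref{exact}, almost every
served type has $Q\theta=(a\cdot\theta)a$. The Cauchy--Schwarz inequality then
gives $a^\top Qa\geq1$, and so $Qa=a$. If his subsample is $q$, this means that
$(C(n)-C(q))C^{-1/2}a=0$. But
\[
C(n)-C(q)=(\Sigma^{-1}+D_q)^{-1}(D_n-D_q)(\Sigma^{-1}+D_n)^{-1}.
\]
Thus, $q=n$ unless $a$ lies in one of $d$ fixed hyperplanes. All buyers of full
access pay the same fee. By Fact 3, $P$ is constant on a dense set, and hence
constant. A flat fee is therefore optimal.\medskip

\noindent$(ii)$ Let $P=P_u$ be the optimal list, and suppose that it is not
differentiable at $a$. Rotate the coordinates so that $a=(1,0)$, and write
$\theta=(\sqrt s,y/\sqrt s)$ with $y$ a scalar. Then $d\theta=ds\,dy/(2s)$ and
\[
N=A_{11}s+2A_{12}y+A_{22}y^2/s,\qquad K=\{N\leq4\}.
\]

\noindent\textit{Step 1: The bunch.} Let $Z$ be the set of pairs $(s,y)$ for
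which $a$ is optimal, that is, $u-s=-P(a)$. It is closed, and by Facts 1 and 2
it is convex and closed under increases in $s$. Parametrize $\Sph$ by the angle,
and let $2y_-<2y_+$ be the one-sided derivatives of $P$ at $a$. Every point of
$Z$ has $y\in[y_-,y_+]$.

The one-sided derivatives of a maximum of smooth functions over a compact set
exist and are attained by maximizers (Danskin's envelope theorem). Applied to
$P_u$, this shows that $Z\cap K$ contains points with $y=y_-$ and $y=y_+$. By
convexity, it contains a point for every $y$ in between. Thus,
\[
Z=\{(s,y):\ y_-\leq y\leq y_+,\ s\geq s_0(y)\},
\]
where $s_0$ is convex and continuous. By Lemma \ref{rays}$(b)$, each starting
point $(s_0(y),y)$ is in $K$.

Define the continuous function
\[
F(y)=\int_{s_0(y)}^\infty(N-4)e^{-N/2}\,\frac{ds}{s}=F_+(y)-F_-(y),
\]
where $F_+$ and $F_-$ integrate the positive and negative parts. In
(\ref{convex}), multiply a convex function $\psi(y)$ by continuous non-negative
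functions that decrease to the indicator of $\{a\}$. This gives
$\int\psi F\,dy\leq0$. The choices $\psi=\pm1$ show that $\int F\,dy=0$. The
choices $\psi=(y-y_0)^+$ and $\psi=(y_0-y)^+$, with $y_0$ near an endpoint, show
that $F(y_\pm)\leq0$.

It follows that there is an interval $J=[y_1,y_2]$, with $y_1<y_2$, such that
$F\geq0$ on $J$ and $F(y_1)=F(y_2)=0$. If $F\equiv0$, take the whole interval.
Otherwise, take the closure of a component of $\{F>0\}$. I show that $1/F_+$ is
strictly concave on $J$ and that $1/F_-$ is convex on $J$. Since the two agree at
the endpoints, this implies $F<0$ inside $J$, a contradiction.\medskip

\noindent\textit{Step 2: The positive part.} At a point where $N=\nu$,
\[
(s\,\partial_sN)^2=\Psi(\nu,y):=(\nu-2A_{12}y)^2-4A_{11}A_{22}y^2.
\]
The function $N$ is convex in $s$, and it starts at or below $4$. Hence,
\[
F_+(y)=\int_4^\infty\frac{(\nu-4)e^{-\nu/2}}{\sqrt{\Psi(\nu,y)}}\,d\nu.
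\]
For $\nu>4$, $\Psi$ is positive on $J$. It is strictly concave in $y$, because
$A_{12}^2<A_{11}A_{22}$. Up to a constant, $1/F_+$ is thus a weighted harmonic
mean of the strictly concave functions $\sqrt{\Psi(\nu,\cdot)}$. The harmonic
mean is concave and strictly increasing, so $1/F_+$ is strictly concave.\medskip

\noindent\textit{Step 3: The negative part.} Fix $y\in J$, and let $\nu_0$ be
the minimum of $N$ over $s\geq s_0(y)$. The image of $ds/s$ under $N$ has density
$\Psi^{-1/2}$ on $(\nu_0,\infty)$, doubled on an initial interval if $N$ falls
before it rises. This density is non-increasing. The mean of $N$ under the
weight $e^{-N/2}ds/s$ is therefore at most $\nu_0+2$. Since $F(y)\geq0$, the
mean is at least $4$. Hence, $\nu_0\geq2$.

Now, $F_-$ is the integral over $s$ of $h=(4-N)e^{-N/2}/s$ on the convex set
$\{(s,y)\in Z:y\in J,\ N<4\}$. We have just seen that $N\geq2$ on this set. Let
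primes denote derivatives along any line in it. Put $r=s'/s$,
$k=\frac12+\frac1{4-N}$ and $H=-\log h$. Then
\[
H'=kN'+r,\qquad H''\geq kN''-r^2.
\]
Since $sN$ is a positive definite quadratic form in $(s,y)$, it satisfies
$2(sN)(sN)''\geq((sN)')^2$. Equivalently, $2NN''\geq(N'-Nr)^2$. Therefore,
\[
H''+\tfrac12(H')^2\geq
\left(\frac{k}{2N}+\frac{k^2}{2}\right)(N')^2+\frac{kN-1}{2}\,r^2\geq0,
\]
where the last inequality uses $k\geq\frac12$ and $N\geq2$. Thus,
$h^{-1/2}=e^{H/2}$ is convex.

I now use the following case of the Borell--Brascamp--Lieb inequality (Borell
(1975), Brascamp and Lieb (1976)). If $h>0$ on a convex subset of $\R^2$ and
$h^{-1/2}$ is convex there, then the reciprocal of the integral of $h$ over one
coordinate is convex in the other. It shows that $1/F_-$ is convex, as
required.\medskip

\noindent$(iii)$ Let $P$ be even and $C^2$-close to the constant $p_d$. For
$|\theta|^2\geq p_d/2$, all maximizers of $(b\cdot\theta)^2-P(b)$ over
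$b\in\Sph$ lie within the angle $\pi/8$ of $\pm\theta$. The function is strictly
geodesically concave on these caps. Put $y=\frac12\nabla P(a)$. For $s>P(a)$
and $\theta=\sqrt s\,a+y/\sqrt s$, the point $a$ is a critical point in the cap
around $\theta$, and so it is optimal. Hence, $(a,s)\mapsto\theta$ is a
bijection from $\{s>P(a)\}$ onto the served types.

The derivative of this map in $s$ is $a/(2\sqrt s)-y/(2s^{3/2})$. Its derivative
in a tangent direction $e$ is
$\sqrt s\,e+(\frac12\nabla^2P\,e-(y\cdot e)a)/\sqrt s$, where $\nabla^2$ is the
spherical Hessian. Computing the Jacobian shows that $P$ is balanced if and only
if, for every $a$,
\[
\Phi(P,\Omega)(a):=\int_{P(a)}^\infty(N-d-2)e^{-N/2}s^{-d/2}
\det\Big(sI+\tfrac12\nabla^2P-\frac{yy^\top}{s}\Big)ds=0.
\]
The determinant is taken on the tangent space.

The integral is a smooth function of $(a,P,\nabla P,\nabla^2P,\Omega)$. Thus,
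near $(p_d,I)$, $\Phi$ is a smooth map from the even functions in
$C^{2,1/2}(\Sph)$ to the even functions in $C^{0,1/2}(\Sph)$, with parameter
$\Omega$. We have $\Phi(p_d,I)=0$. The derivative in $P$ at this point is
$b_0-\frac12b_1\Delta$, where $\Delta$ is the spherical Laplacian and
\[
b_0=(d+2-p_d)g(p_d),\qquad
b_1=\int_{p_d}^\infty(d+2-s)\frac{g(s)}{s}\,ds.
\]
Both constants are positive. For $b_1$, the definition of $p_d$ allows us to
replace $1/s$ by $1/s-1/(d+2)$, which makes the integrand non-negative. By
Schauder theory, $b_0-\frac12b_1\Delta$ is an isomorphism between the two spaces.
The implicit function theorem yields a balanced $C^2$ price list that depends
smoothly on $\Omega$ near $I$. It is optimal by Proposition \ref{char}$(ii)$.

The derivative of $\Phi$ with respect to $\Omega$, in a direction $T$, is
$-b_2\,a^\top Ta$ for some constant $b_2$. When $\Omega=(1+\varepsilon)I$, the
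solution is $(1+\varepsilon)p_d$, and so $b_2=b_0p_d$. When
$\operatorname{tr}T=0$, we have $\Delta(a^\top Ta)=-2d\,a^\top Ta$. The expansion
follows, with
\begin{equation}
\kappa_d=\frac{b_0}{b_0+d\,b_1}.\qquad\blacksquare \label{kappa}
\end{equation}

\noindent{\large Proposition \textbf{\ref{storage}}}\medskip

\noindent The coordinates of $\theta=C^{1/2}\beta$ are independent, with
variances $\lambda_j=S_jn_j/(1+n_j)$. Optimal revenue depends only on the
distribution of $\theta$, so it is a symmetric function $\rho(\lambda)$. By
Remark \ref{rents}, $\rho$ is concave and homogeneous of degree one.\medskip

\noindent$(i)$ The second-best $\lambda'$ maximizes
$\rho(\lambda)-\sum_jc\lambda_j/(S_j-\lambda_j)$. It is interior by Proposition
\ref{hoard}. Hence, the vector of marginal costs, $g_j=c(1+n_j')^2/S_j$, is a
supergradient of $\rho$ at $\lambda'$. Apply the supergradient inequality at the
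point obtained by swapping coordinates $i$ and $j$. By symmetry,
\[
(g_i-g_j)(\lambda_i'-\lambda_j')\leq0.
\]
If $S_i\geq S_j$ and $g_i>g_j$, then $n_i'>n_j'$ and so
$\lambda_i'>\lambda_j'$, a contradiction. Thus, $g_1\leq\dots\leq g_d$.

Homogeneity gives $\sum_jg_j\lambda_j'=\rho(\lambda')$. This is less than the
total value $\sum_j\lambda_j'$, because a positive mass of users is excluded.
Hence, $g_1<1$, which means that $n_1'<n_1^*$. Finally, since $n_j'>0$, we have
$n_j'>n_j^*$ if and only if $g_j>1$.\medskip

\noindent$(ii)$ Write $\theta=(\theta_1,\eta)$, and let $X$ be standard normal.
Let $\tau>0$ attain $\rho_0=\max_\tau\tau^2\Pr(|X|\geq\tau)$, and put
\[
\zeta=\Pr\left(|X|>\tau+\sqrt{1+\tau^2}\right)>0.
\]

I first bound profit from below. Choose $n_1=c^{-1/2}$, and $n_j=1/(c(d-1))$ for
$j\geq2$. This database costs $1+\sqrt c$. As $d\to\infty$ and then $c\to0$, the
pair $(\theta_1,|\eta|)$ converges in distribution to $(X,1)$. Offer three plans:
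\[
\begin{array}{lll}
\text{Product} & \text{Value} & \text{Fee}\\[2pt]
\text{sources }2,\dots,d & |\eta|^2 & 1-\zeta/4\\
\text{any one statistic with }a_1^2=\frac{\tau^2}{1+\tau^2}\quad &
\frac{(\tau|\theta_1|+|\eta|)^2}{1+\tau^2}\quad & 1+\tau^2-\zeta/4\\
\text{full access} & \theta_1^2+|\eta|^2 & 2+\tau^2-\zeta/4
\end{array}
\]
When $|\eta|=1$, the third value exceeds the second by
$(|\theta_1|-\tau)^2/(1+\tau^2)$. A user then chooses the first plan if
$|\theta_1|<\tau$, the third if $|\theta_1|>\tau+\sqrt{1+\tau^2}$, and the
second in between. Ties have probability zero in the limit, so profit converges
to $\rho_0+3\zeta/4$. Second-best profit therefore exceeds $\rho_0+\zeta/2$ for
small $c$ and large $d$.

Next, take any database that spends at most $\kappa$ on sources $2,\dots,d$. Then
$\lambda_1\leq1$ and $E|\eta|^2\leq\kappa$. The values that types
$(\theta_1,\eta)$ and $(\theta_1,0)$ assign to any product differ by at most
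$W=2|\theta_1||\eta|+|\eta|^2$, and $E[W]\leq2\sqrt\kappa+\kappa$.

I use a standard discounting argument (e.g., Madar\'asz and Prat (2017)). Let
$(\theta_1,\eta)$ pay $t$ in an optimal menu. Multiply all fees by
$1-\varepsilon$, and let $(\theta_1,0)$ pay $(1-\varepsilon)t'$ in the
discounted menu. Adding the two incentive constraints gives
$\varepsilon(t-t')\leq2W$. Types $(\theta_1,0)$ value a product at
$Q_{11}\theta_1^2$. This is a single-good problem, in which a posted price is
optimal (Riley and Zeckhauser (1983)), so their expected payment is at most
$\rho_0$. Therefore,
\[
\rho(\lambda)\leq\frac{\rho_0}{1-\varepsilon}
+\frac{2(2\sqrt\kappa+\kappa)}{\varepsilon}.
\]
Choose $\varepsilon$, and then $\kappa=\kappa_0$, so that the right-hand side is
at most $\rho_0+\zeta/2$. These choices do not depend on $c$ or $d$. The
monopolist must then spend more than $\kappa_0$ on sources $2,\dots,d$. Thus,
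$\sum_jn_j'\geq\kappa_0/c$, whereas $\sum_jn_j^*=c^{-1/2}-1$. $\blacksquare$

\section*{Appendix II: Other Derivations}

\noindent{\large Remark \textbf{\ref{values}}}\medskip

\noindent Under squared loss, the value of a signal is the variance of the
posterior mean of the target, which is $\beta^\top M\beta$. A product is a
garbling of the database, so Jensen's inequality gives $M\preceq C(n)$.

Conversely, write $E[\omega\mid\text{data}]=B\xi$, where $\xi$ is standard
normal and $B$ has full column rank. If $0\preceq M\preceq C(n)=BB^\top$, then
$M=BQB^\top$ for some $0\preceq Q\preceq I$. Let $\xi'$ be an independent copy of
$\xi$. Given the signal $Q^{1/2}\xi+(I-Q)^{1/2}\xi'$, the posterior mean of $\xi$
has covariance $Q$. This signal implements $M$. $\blacksquare$\bigskip

\noindent{\large Remark \textbf{\ref{rents}}}\medskip

\noindent$(i)$ A rent function is convex, with $0\leq u\leq\beta^\top C\beta$.
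Wherever it is differentiable, the envelope theorem gives $\nabla u=2M\beta$, and
the formula for $t$ follows. Integration by parts gives
\[
\int\left(\tfrac12\beta\cdot\nabla u-u\right)f\,d\beta=\int u\,m\,d\beta.
\]
To justify it, multiply by a smooth cutoff $\chi(\beta/r)$ and let $r\to\infty$,
using the finite second moments. Applying the same identity to the constant $1$
and to quadratic forms gives the remaining claims.\medskip

\noindent$(ii)$ Let $u_k\in\U(C_k)$, with $C_k\to C$. These convex functions are
locally uniformly bounded, so a subsequence converges locally uniformly to some
$u$. For each $\beta$, the chosen pairs $(M_k,t_k)$ are bounded. Any limit point
satisfies $0\preceq M\preceq C$ and $w^\top Mw-t\leq u(w)$ for all $w$, with
equality at $\beta$. Hence, $u\in\U(C)$. Revenues converge by dominated
convergence. Thus, $R(C)$ is attained, and $R$ is upper semicontinuous. Since
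$R(C(n))\leq\operatorname{tr}(S\Sigma)$ and all costs are positive, a second-best
database exists.

Averaging the entries of two menus, over all pairs of entries, averages their
rent functions. Scaling all entries of a menu scales its rent function. These
observations give concavity and homogeneity.\medskip

\noindent$(iii)$ Raising the fee of every option other than the outside option by
$\varepsilon$ turns $u$ into $(u-\varepsilon)^+$. The right derivative of revenue
at $\varepsilon=0$ is $-\mu\{u>0\}=1+\mu\{u=0\}$. At an optimum, it is
non-positive, so $\{u=0\}$ has positive measure. This set is convex and
symmetric, and so it contains a neighborhood of the origin. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{AP} Admati, A. and P. Pfleiderer (1986), A Monopolistic Market for
Information, \textit{Journal of Economic Theory} 39, 400--438.

\bibitem{A} Armstrong, M. (1996), Multiproduct Nonlinear Pricing,
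\textit{Econometrica} 64, 51--75.

\bibitem{BBS} Bergemann, D., A. Bonatti and A. Smolin (2018), The Design and
Price of Information, \textit{American Economic Review} 108, 1--48.

\bibitem{BCVZ} Bergemann, D., Y. Cai, G. Velegkas and M. Zhao (2022), Is Selling
Complete Information (Approximately) Optimal?, arXiv:2202.09013.

\bibitem{B} Borell, C. (1975), Convex Set Functions in $d$-Space,
\textit{Periodica Mathematica Hungarica} 6, 111--136.

\bibitem{BL} Brascamp, H. and E. Lieb (1976), On Extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler Theorems, \textit{Journal of Functional
Analysis} 22, 366--389.

\bibitem{DDT} Daskalakis, C., A. Deckelbaum and C. Tzamos (2017), Strong Duality
for a Multiple-Good Monopolist, \textit{Econometrica} 85, 735--767.

\bibitem{ES} Eliaz, K. and R. Spiegler (2025), Monopolistic Data Dumping, arXiv
preprint.

\bibitem{KSY} Kuwahara, K., K. Shimizu and A. Yago (2026), When Is Posted Pricing
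Optimal for Selling Information?, arXiv:2612.03040.

\bibitem{L} Li, A., R. Ravi, K. Singh, Z. Yi and W. Zhang (2025), How to Sell
High-Dimensional Data Optimally, arXiv:2510.15214.

\bibitem{MP} Madar\'asz, K. and A. Prat (2017), Sellers with Misspecified Models,
\textit{Review of Economic Studies} 84, 790--815.

\bibitem{MM} McAfee, R. P. and J. McMillan (1988), Multidimensional Incentive
Compatibility and Mechanism Design, \textit{Journal of Economic Theory} 46,
335--354.

\bibitem{P} Pavlov, G. (2011), A Property of Solutions to Linear Monopoly
Problems, \textit{B.E. Journal of Theoretical Economics} 11, Article 4.

\bibitem{RZ} Riley, J. and R. Zeckhauser (1983), Optimal Selling Strategies: When
to Haggle, When to Hold Firm, \textit{Quarterly Journal of Economics} 98,
267--289.

\bibitem{RC} Rochet, J.-C. and P. Chon\'e (1998), Ironing, Sweeping, and
Multidimensional Screening, \textit{Econometrica} 66, 783--826.

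\bibitem{SR} Segura-Rodriguez, C. (2019), Selling Data, working paper, University
of Pennsylvania.

\bibitem{S} Spence, A. M. (1975), Monopoly, Quality, and Regulation, \textit{Bell
Journal of Economics} 6, 417--429.

\bibitem{V} Villani, C. (2003), \textit{Topics in Optimal Transportation},
American Mathematical Society.

\bibitem{Y} Yang, F. (2026), Screening Frontiers, arXiv:2602.20087.
\end{thebibliography}

\end{document}
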